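# Uniqueness and Classification of the ${\cal N}=4$ Higher Spin Algebras for Generic $\mu$ Parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

Ahn and Kim obtained the (anti)commutators of the ${\cal N}=4$ higher spin algebra $shs_2[\mu]$ from its oscillator realization, by computing at $s_1+s_2\le 11$ and extrapolating. In this paper we assume no realization and solve the Jacobi identity for all spins and every $\mu\notin\mathbb Z$. We classify the simple Lie superalgebras which contain $D(2,1|\alpha)$ and are built from the types of representations found in $shs_2[\mu]$, with arbitrary multiplicities. Apart from $D(2,1|\alpha)$, each is an oscillator algebra with Chan–Paton factors. For finite multiplicities there are exactly three series. In particular, $shs_2[\mu]$ is determined by its multiplet content and the nonvanishing of one structure constant. The classification fails at every integer $\mu\neq0,1$.

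## 1 Introduction

Large ${\cal N}=4$ holography [2] relates Wolf space cosets to a matrix extension of Vasiliev theory on $AdS_3$ [3]. The bulk gauge algebra $shs_2[\mu]$ consists of $D(2,1|\alpha)$, with $\alpha=\mu/(1-\mu)$, and one multiplet $R^{(s)}$ for each $s\geq1$. Ahn and Kim [1] wrote its fifteen (anti)commutators in terms of ${}_4F_3$ functions inferred from low spins. Formulas for the underlying associative product are given in [4–7], and extensions beyond the wedge in [8]. All of these works start from a realization of the algebra.

Less is known about whether the algebra is forced. Beccaria, Candu and Gaberdiel [9] took one multiplet for each spin, solved the first levels of the Jacobi identities of the ${\cal W}_\infty$ algebra, and found no parameter besides the two $su(2)$ levels. Low level evidence for related algebras is reported in [10], and uniqueness of the even spin version is stated as an expectation in [11]. An all-spin theorem was recently proved for the ${\cal N}=2$ ${\cal W}_\infty$ algebra with a prescribed spectrum [12]. In higher dimensions the Jacobi identity was solved in [13] under simplifying assumptions.

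On the mathematical side, Benkart and Elduque [14] treated extensions of $D(2,1|\alpha)$ by adjoint and trivial modules, which excludes higher spins. The algebras studied here correspond to Jordan superalgebras containing the four dimensional algebra $D_t$, whose associative envelope was described in [15]. The closest general result is due to Shestakov and Zelmanov [16]: a simple unital Jordan superalgebra is of a known type or lies in a certain proper subvariety. That statement leaves its second alternative open, and we do not use it.

In this paper we settle the ${\cal N}=4$ problem for the wedge algebra. We assume no multiplicities, no invariant form and no associative product. The three series that result have been constructed before [2,3,10,11]. The new statement is that there are no others.

In section 2 we review the oscillators and state the theorem. In section 3 we analyze the Jacobi identities. In section 4 we recover the oscillators from them, complete the classification and give the structure constants. Three supporting arguments are placed in the Appendices.

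## 2 Review

### 2.1 The oscillator relations

Throughout, $\mu\in\mathbb C\setminus\mathbb Z$, $\nu=2\mu-1$ and $c_\pm=1\pm\nu\ne0$. Let $\mathcal A$ be the associative algebra [3] with relations
$$[y_1,y_2]=1+\nu K,\qquad \{K,y_\beta\}=0,\qquad K^2=1 .\tag{2.1}$$
The oscillators of [1] are $\hat y_\beta=\sqrt{2\mathrm i}\,y_\beta$. We put $\Pi_\pm=\frac12(1\pm K)$ and $\epsilon_{12}=1$.

The symmetrized monomials in $y_1,y_2$, multiplied by $1$ or $K$, form a basis of $\mathcal A$. The bilinears $\frac12\{y_\beta,y_\gamma\}$ span an $sl(2)$. We label an $sl(2)$ multiplet of dimension $2j+1$ by $j$, so that it describes a field of spin $j+1$. The words singlet, doublet and triplet always refer to this $sl(2)$.

### 2.2 The ${\cal N}=4$ generators and multiplets

Let $y^n$ stand for any symmetrized monomial of degree $n$. The subalgebra $\mathfrak g=D(2,1|\alpha)$ of $\mathcal A\otimes{\rm Mat}_2$ is spanned by the $sl(2)$ generators $y^2$, the $su(2)_\pm$ generators $\Pi_\pm\sigma^i$, and the supercharges $G=(yK\sigma^i,\ y)$. The multiplet $R^{(s)}$ is the following [1,2].

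| component | oscillators | $(j;\,su(2)_+,su(2)_-)$ |
|---|---|---|
| $\Phi^{(s)}_0$ | $y^{2s-2}((2s-1)K+\nu)$ | $(s-1;\mathbf1,\mathbf1)$ |
| $\Phi^{(s)}_{1/2}$ | $y^{2s-1}\sigma^i,\ y^{2s-1}K$ | $(s-\frac12;\mathbf2,\mathbf2)$ |
| $\Phi^{(s)}_1$ | $y^{2s}\Pi_\pm\sigma^i$ | $(s;\mathbf3,\mathbf1)\oplus(s;\mathbf1,\mathbf3)$ |
| $\Phi^{(s)}_{3/2}$ | $y^{2s+1}K\sigma^i,\ y^{2s+1}$ | $(s+\frac12;\mathbf2,\mathbf2)$ |
| $\Phi^{(s)}_2$ | $y^{2s+2}$ | $(s+1;\mathbf1,\mathbf1)$ |

With $R^{(0)}=\mathfrak g$, one has $shs_2[\mu]=(\mathcal A\otimes{\rm Mat}_2)/\mathbb C=\bigoplus_{s\ge0}R^{(s)}$.

### 2.3 The algebras with Chan–Paton factors

Let $B$ be a unital associative algebra with a linear involution $*$, and let $B_\pm=\{b:b^*=\pm b\}$. Define an anti-automorphism of $\mathcal A\otimes B\otimes{\rm Mat}_2$ by
$$\tau(y_\beta)=\mathrm i y_\beta,\qquad\tau(K)=K,\qquad\tau(b)=b^*,\qquad\tau(\sigma^i)=-\sigma^i .\tag{2.2}$$
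The even elements with $\tau Z=-Z$ and the odd elements with $\tau Z=\mathrm iZ$ form a Lie superalgebra $\mathfrak u=\mathfrak u_0\oplus\mathfrak u_1$. The table gives
$$\mathfrak u=B_-\ \oplus\bigoplus_{s\ \rm even}R^{(s)}\otimes B_+\ \oplus\bigoplus_{s\ \rm odd}R^{(s)}\otimes B_- .\tag{2.3}$$
Let $\mathfrak h(B)$ be the quotient of $\mathfrak u'=\{\mathfrak u_1,\mathfrak u_1\}\oplus\mathfrak u_1$ by its center. It contains $\mathfrak g$. We call $B$ $*$-simple if its only $*$-stable ideals are $0$ and $B$.

### 2.4 The goal of this paper

**Definition.** An *${\cal N}=4$ higher spin algebra* is a complex Lie superalgebra $\mathfrak L=\mathfrak L_0\oplus\mathfrak L_1$ of at most countable dimension which contains $\mathfrak g$, such that

- $\mathfrak L_0$ is a direct sum of representations $(j;\mathbf1,\mathbf1)$, $(j;\mathbf3,\mathbf1)$, $(j;\mathbf1,\mathbf3)$ with $j\in\mathbb Z$;
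- $\mathfrak L_1$ is a direct sum of representations $(j;\mathbf2,\mathbf2)$ with $j\in\mathbb Z+\frac12$.

The multiplicities are arbitrary, and the generators are not assumed to fall into multiplets $R^{(s)}$.

**Theorem.** Let $\mu\notin\mathbb Z$.

(a) A simple ${\cal N}=4$ higher spin algebra other than $\mathfrak g$ is isomorphic, by a map fixing $\mathfrak g$, to $\mathfrak h(B)$ for a $*$-simple $B$.

(b) Conversely, $\mathfrak h(B)$ is simple for every $*$-simple $B$, and the embedding $\mathfrak g\subset\mathfrak h(B)$ determines $(B,*)$.

(c) If the multiplicities are finite, the algebras in (a) are the following, with $N\ge1$.

| $(B,*)$ | copies of $\mathfrak g$ and of each even $R^{(s)}$ | copies of each odd $R^{(s)}$ | centralizer of $\mathfrak g$ |
|---|---|---|---|
| ${\rm Mat}_N\oplus{\rm Mat}_N^{\rm op}$, exchange | $N^2$ | $N^2$ | $sl(N)$ |
| ${\rm Mat}_N$, transposition | $\frac12N(N+1)$ | $\frac12N(N-1)$ | $so(N)$ |
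| ${\rm Mat}_{2N}$, symplectic | $N(2N-1)$ | $N(2N+1)$ | $sp(2N)$ |

The first series is $shs_{2N}[\mu]$. Only the three algebras with $N=1$ contain a single copy of $\mathfrak g$. They are $shs_2[\mu]$, the even spin algebra of [11], and an algebra with an extra $su(2)$ and three copies of each odd multiplet.

**Corollary.** Let $\mathfrak L\supset\mathfrak g$ be any Lie superalgebra with the $\mathfrak g$-module content $\bigoplus_{s\ge0}R^{(s)}$. Bosonic symmetry gives
$$[\Phi^{(1)}_0,\Phi^{(1)}_{1/2}]=w\,G+w'\,\Phi^{(1)}_{1/2}.$$
If $w\neq0$, then $\mathfrak L\cong shs_2[\mu]$.

Some such condition is needed, since the higher multiplets could form an abelian ideal. The same coefficient is normalized to $1$ in [9].

## 3 Direct analysis of the Jacobi identities

In this section $\mathfrak L$ is a simple ${\cal N}=4$ higher spin algebra. Every statement has a mirror image under $+\leftrightarrow-$, $\nu\to-\nu$.

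### 3.1 The general (anti)commutators

Let $V=\mathbb C^2$ with symplectic form $(u,v)$, and let $u\odot v\in sl(V)$ be the map $w\mapsto(u,w)v+(v,w)u$. Write $\mathfrak L_1=V\otimes V\otimes M$.

Both $\{\mathfrak L_1,\mathfrak L_1\}\oplus\mathfrak L_1$ and the kernel of the action of $\mathfrak L_0$ on $\mathfrak L_1$ are ideals. Hence $\mathfrak L_0=\{\mathfrak L_1,\mathfrak L_1\}$, and it acts faithfully on $\mathfrak L_1$. There are therefore subspaces $\mathfrak d,J_\pm\subset{\rm End}(M)$ with
$$\mathfrak L_0=(1\otimes1\otimes\mathfrak d)\oplus(sl(V)\otimes1\otimes J_+)\oplus(1\otimes sl(V)\otimes J_-).$$
We have $1\in J_\pm$. Closure of $\mathfrak L_0$ and the absence of $(\mathbf3,\mathbf3)$ give
$$\{J_\pm,J_\pm\}\subset J_\pm,\qquad[J_\pm,J_\pm]\subset\mathfrak d,\qquad[\mathfrak d,J_\pm]\subset J_\pm,\qquad[J_+,J_-]=0.\tag{3.1}$$
The most general covariant anticommutator is
$$\begin{aligned}2\{u\otimes u'\otimes m,\ v\otimes v'\otimes n\}={}&(u',v')\,(u\odot v)\otimes1\otimes\langle m,n\rangle_+\\&+(u,v)\,1\otimes(u'\odot v')\otimes\langle m,n\rangle_-\\&-(u,v)(u',v')\,1\otimes1\otimes D(m,n).\end{aligned}\tag{3.2}$$
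Here $\langle m,n\rangle_\pm\in J_\pm$ are antisymmetric and $D(m,n)\in\mathfrak d$ is symmetric. All three maps are $\mathfrak d$-covariant, and their values span $J_\pm$ and $\mathfrak d$. Similar decompositions of Lie algebras are studied in [17].

The Jacobi identity with one boson and two fermions gives, for $a\in J_\pm$,
$$\langle am,n\rangle_\mp=\langle m,an\rangle_\mp,\tag{3.3}$$
$$2\langle am,n\rangle_\pm=\{a,\langle m,n\rangle_\pm\}+[a,D(m,n)],\tag{3.4}$$
$$D(am,n)-D(m,an)=[a,\langle m,n\rangle_\pm].\tag{3.5}$$
Put $F_3^\pm=\langle m_1,m_2\rangle_\pm m_3$ and define $F^\pm_1,F^\pm_2$ cyclically. The identity with three fermions gives
$$D(m_3,m_1)m_2=2F_3^++F_2^+-2F_1^--F_2^-.\tag{3.6}$$
These four relations are derived in Appendix A. The parts of (3.6) which are odd and even under $m_1\leftrightarrow m_3$ are
$$F_1^++F_2^++F_3^+=F_1^-+F_2^-+F_3^-,\tag{3.7}$$
$$D(m,n)p=\sum_\pm\big(\langle m,p\rangle_\pm n+\langle n,p\rangle_\pm m\big).\tag{3.8}$$

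**Lemma 1.** If a subspace $I\subset J_+$ satisfies $\{J_+,I\}\subset I$ and $[\mathfrak d,I]\subset I$, then $I=0$ or $I=J_+$.

*Proof.* The space $M'=IM$ is stable under $J_\pm$ and $\mathfrak d$, and (3.4) gives $\langle M',M\rangle_+\subset I$. Take $m_2\in M'$ in (3.6). Every term other than $F_1^-$ lies in $M'$, so $\langle M',M\rangle_-M\subset M'$. Then (3.8) gives $D(M',M)M\subset M'$. Thus $V\otimes V\otimes M'$ is the odd part of an ideal. If $M'=0$, then $I=0$. If $M'=M$, then $J_+=\langle M,M\rangle_+\subset I$. ∎

### 3.2 The relations involving the supercharges

Choose $x_1,x_2\in M$ so that $u\otimes u'\otimes x_\beta$ is the supercharge $\frac{\mathrm i}2\big(Ky_\beta\otimes(u\odot u')-(u,u')\,y_\beta\otimes1\big)$. The relations of $\mathfrak g$ then read
$$\langle x_1,x_2\rangle_\pm=c_\pm,\qquad L_{\beta\gamma}\equiv\tfrac12D(x_\beta,x_\gamma),\qquad L_{\beta\gamma}x_\eta=\epsilon_{\beta\eta}x_\gamma+\epsilon_{\gamma\eta}x_\beta .$$
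The $L_{\beta\gamma}$ are the $sl(2)$ generators. For an operator $a$ we write $L_{\beta\gamma}a$ for the commutator $[L_{\beta\gamma},a]$.

For $a\in J_+$, (3.3) and (3.4) give
$$\langle ax_\beta,x_\gamma\rangle_+=c_+\epsilon_{\beta\gamma}a-L_{\beta\gamma}a,\qquad\langle ax_\beta,x_\gamma\rangle_-=\epsilon_{\beta\gamma}\theta(a).\tag{3.9}$$
This defines an $sl(2)$ map $\theta:J_+\to J_-$, with mirror image $\theta':J_-\to J_+$. By (3.5), $D(ax_\beta,x_\gamma)$ is symmetric in $\beta,\gamma$ for $a\in J_\pm$.

For $p\in M$ put $P^\pm_\gamma=\langle p,x_\gamma\rangle_\pm$. Relation (3.7) for $(x_1,x_2,p)$ is
$$2\nu p+(P_1^+-P_1^-)x_2-(P_2^+-P_2^-)x_1=0.\tag{3.10}$$
Taking $p=ax_\beta$ with $a\in J_+$, we find
$$r_\beta(a)\equiv(L_{\beta1}a)x_2-(L_{\beta2}a)x_1=\theta(a)x_\beta-c_-ax_\beta.\tag{3.11}$$
If $a$ lies in a multiplet $j$, then (3.9) gives
$$\langle r_1(a),x_2\rangle_+-\langle r_2(a),x_1\rangle_+=(2L_{12}^2-L_{11}L_{22}-L_{22}L_{11})a=8j(j+1)a.\tag{3.12}$$
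Comparing with (3.11), we obtain $\theta'\theta(a)=4(j+\mu)(j+1-\mu)a$. The same holds for $\theta\theta'$. Since $\mu\notin\mathbb Z$, the map $\theta$ is bijective.

The next identity ties the square of a higher spin generator to commutators.

**Lemma 2.** Let $a_k$ be a basis of a multiplet $j$ in $J_+$, orthonormal for its invariant symmetric form. Put
$$q=\sum_ka_k^2,\qquad z_{\beta\gamma}=\sum_ka_k(L_{\beta\gamma}a_k)=\tfrac12\sum_k[a_k,L_{\beta\gamma}a_k].$$
Then
$$4j(j+1)\,q\,x_\beta=c_+(z_{\beta1}x_2-z_{\beta2}x_1).\tag{3.13}$$

*Proof.* The two forms of $z_{\beta\gamma}$ agree because $q$ is a singlet. So the $z_{\beta\gamma}$ transform as a triplet in $\mathfrak d$.

Applying $\langle\,\cdot\,,x_\gamma\rangle_-$ to (3.10) gives
$$\theta(P^+_\gamma)=c_+P^-_\gamma+L_{2\gamma}P_1^--L_{1\gamma}P_2^-.\tag{3.14}$$
For $d\in\mathfrak d$, the element $X^\pm_{\beta\gamma}=\langle dx_\beta,x_\gamma\rangle_\pm$ is symmetric in $\beta,\gamma$, since $d$ commutes with the constant $\langle x_\beta,x_\gamma\rangle_\pm$. Put $p=dx_\beta$ in (3.14) and antisymmetrize in $\beta,\gamma$. Together with the mirror relation this gives
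$$L_{22}X^\pm_{11}-2L_{12}X^\pm_{12}+L_{11}X^\pm_{22}=0.$$
When $d$ runs over a triplet, $X^\pm$ is an $sl(2)$ map defined on the product of two triplets. The last relation says that it kills the $j=1$ summand. Its values therefore have only $j=0$ and $j=2$ components.

Now $p_\beta=z_{\beta1}x_2-z_{\beta2}x_1$ transforms like $x_\beta$. By the previous paragraph $\langle p_\beta,x_\gamma\rangle_\pm=\epsilon_{\beta\gamma}v_\pm$ with singlets $v_\pm$. Relation (3.10) gives $2\nu p_\beta=(v_+-v_-)x_\beta$. Relation (3.8) for $(x_1,x_2,p_\beta)$ gives $2p_\beta=(v_++v_-)x_\beta$. Hence $c_+p_\beta=v_+x_\beta$.

To find $v_+$, write $p_\beta=\sum_ka_kr_\beta(a_k)$ and use (3.4) in
$$2v_+=\langle p_1,x_2\rangle_+-\langle p_2,x_1\rangle_+.$$
The $D$ terms cancel, because $D(r_\beta(a),x_\gamma)$ is symmetric by (3.11). The remaining terms give $v_+=4j(j+1)q$ by (3.12). ∎

### 3.3 The two cases

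Let $E_\pm\subset{\rm End}(M)$ be the associative algebra generated by $J_\pm$, and let $\mathfrak c_\pm$ be its two-sided ideal generated by $[J_\pm,J_\pm]$. Lemma 1 applies to $J_\pm\cap\mathfrak c_\pm$. For each sign, either this intersection vanishes or $1\in\mathfrak c_\pm$. Splitting according to the vanishing of such an ideal follows the pattern of Zelmanov's theory [18].

**• The case-one with $J_+\cap\mathfrak c_+=0$, or its mirror image**

We show that $\mathfrak L=\mathfrak g$.

With the product $\frac12\{a,b\}$, the space $J_+$ embeds in $E_+/\mathfrak c_+$. It is therefore a commutative associative algebra, on which $\mathfrak d$ acts by derivations. In characteristic zero the nilradical is stable under derivations, so it vanishes by Lemma 1.

For $a,b\in J_+$ we have $[[a,b],J_+]\subset J_+\cap\mathfrak c_+=0$, so $[a,b]$ is central in $E_+$. Commuting the central element $[a^2,b]=2a[a,b]$ with $b$ gives $[a,b]^2=0$. The $z_{\beta\gamma}$ of Lemma 2 are thus central and nilpotent.

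For $j\ge1$, iteration of (3.13) gives $q^\ell x_\beta=0$ for large $\ell$. Then $c_+q^\ell=\langle q^\ell x_1,x_2\rangle_+=0$, and so
$$\sum_ka_k^2=0\quad\text{for every multiplet in $J_+$ with } j\ge1.\tag{3.15}$$

Let $J'$ be the sum of these multiplets. By polarizing (3.15), products of elements of $J'$ have no singlet component. Hence $J'$ is a proper ideal of $J_+$.

Suppose $[\mathfrak d,J']\not\subset J'$. Then there are multiplets $d_k$ in $\mathfrak d$ and $a_k$ in $J'$, with the same $j$, and a singlet $b\ne0$, such that $[d_k,a_l]\equiv\delta_{kl}b$ modulo $J'$. Applying $({\rm ad}\,d_1)^2$ to (3.15) gives $b^2\in J'$. As $b^2$ is a singlet, $b^2=0$, which is impossible. So $J'$ is stable under $\mathfrak d$, and Lemma 1 gives $J'=0$.

Thus $J_+$ and $J_-=\theta(J_+)$ consist of singlets. By (3.8) and (3.11), $L_{\beta\gamma}M\subset J_+x_1+J_+x_2$. Since $M$ has no singlets, $M=J_+x_1+J_+x_2$.

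By (3.5), $\mathfrak d$ is now spanned by $[J_+,J_+]$ and the triplets $D(ax_\beta,x_\gamma)$. Both commute with $J_+$, the latter because $J_+$ contains no triplet. Lemma 1 then says that $J_+$ is a field. A field of at most countable dimension over $\mathbb C$ equals $\mathbb C$. Therefore $\mathfrak L=\mathfrak g$.

**• The case-two with $1\in\mathfrak c_+$ and $1\in\mathfrak c_-$**

We split the terms of (3.7) into ordered triple products.

Consider trilinear maps $F:M^3\to M$. For $a\in J_\pm$ and $i=1,2,3$, let $a_{(i)}F$ be $F$ with $a$ applied to its $i$-th argument. Let $a_{(4)}F=aF$. Operators in different slots commute. The algebras $\mathcal R_+$ and $\mathcal R_-$, generated by these operators for $a\in J_+$ and $a\in J_-$ respectively, commute with each other. For $\{i,k,l\}=\{1,2,3\}$ define
$$S_i^\pm=\{F:\ a_{(i)}F=a_{(4)}F,\ \ a_{(k)}F=a_{(l)}F\ \text{ for all }a\in J_\pm\},$$
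$$\omega_i(a)=a_{(i)}+a_{(4)}-a_{(k)}-a_{(l)}.$$

**Lemma 3.** The left ideal of $\mathcal R_\pm$ generated by $\omega_i(J_\pm)$ contains an element $\pi_i^\pm$ which acts on $S_k^\pm$ as $\delta_{ik}$, for $k=1,2,3$.

*Proof.* Take $i=1$ and the upper sign, and call the left ideal $\mathcal I$. It kills $S_2^+$ and $S_3^+$. The left ideal $\mathcal I'$ generated by all $a_{(1)}-a_{(4)}$ and $a_{(2)}-a_{(3)}$ kills $S_1^+$. It suffices to show that $1\in\mathcal I+\mathcal I'$.

This sum contains the difference of $a$ in any two slots. Modulo it,
$$a_{(4)}b_{(4)}\equiv b_{(1)}a_{(4)}\equiv a_{(2)}b_{(1)}\equiv b_{(4)}a_{(2)}\equiv b_{(4)}a_{(4)}.$$
Moreover, any word in slot 4 is congruent to the reversed word in slot 3, which commutes with $[a,b]_{(4)}$. Hence $e_{(4)}\equiv0$ for every $e\in\mathfrak c_+$, including $e=1$. ∎

By (3.1) and (3.3), $F_i^\pm\in S_i^\mp$. Applying $\pi_i^+\pi_k^-$ to (3.7) gives
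$$T_{ik}\equiv\pi_i^+F_k^+=\pi_k^-F_i^-\ \in\ S_i^+\cap S_k^-.$$
Applying $\pi_k^-$ or $\pi_i^+$ alone gives $F_k^+=\sum_iT_{ik}$ and $F_i^-=\sum_kT_{ik}$. Relation (3.4) implies $\omega_i(a)F_i^+=0$ for $a\in J_+$, so $T_{ii}=0$.

By Lemma 3 the sums $S_1^\pm+S_2^\pm+S_3^\pm$ are direct. With $T=T_{13}$, the antisymmetry of $F_3^+$ and $F_1^-$ therefore gives
$$\langle m,n\rangle_+p=T(m,n,p)-T(n,m,p),\qquad\langle n,p\rangle_-m=T(m,n,p)-T(m,p,n).$$
Define operators $\lambda_\pm$ on $M$ by
$$\lambda_+(m,n)\,p=-\lambda_-(p,n)\,m=T(m,n,p).\tag{3.16}$$
For $a\in J_\pm$ and $b\in J_\mp$, the properties of $T$ become
$$\begin{gathered}\lambda_\pm(am,n)=a\lambda_\pm(m,n),\qquad\lambda_\pm(m,an)=\lambda_\pm(m,n)a,\\ \lambda_\pm(bm,n)=\lambda_\pm(m,bn),\qquad\lambda_\pm(m,n)-\lambda_\pm(n,m)=\langle m,n\rangle_\pm.\end{gathered}\tag{3.17}$$

## 4 The ${\cal N}=4$ higher spin algebras

### 4.1 The associative product

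Let $\mathfrak L\ne\mathfrak g$ be simple, so that we are in the case-two.

**Lemma 4.** The $\lambda_\pm(m,n)$ span $E_\pm$. The algebra $E_\pm$ has an involution $*$ with fixed space $J_\pm$, and $\lambda_\pm(m,n)^*=-\lambda_\pm(n,m)$.

*Proof.* We first make a general observation. Let $\Delta(m,n)$ be a symmetric bilinear map into an $E_+$-bimodule which obeys the first line of (3.17). Its values span a sub-bimodule on which $a\xi=\xi a$ for all $a\in J_+$. There $ab\xi=a(\xi b)=(a\xi)b=ba\xi$, so $\mathfrak c_+$ acts as zero. Since $1\in\mathfrak c_+$, we get $\Delta=0$.

Apply this to the image of $\lambda_+$ in ${\rm End}(M)/E_+$. It follows that $\lambda_+$ takes values in $E_+$. These values span an ideal containing $\langle x_1,x_2\rangle_+=c_+$, hence all of $E_+$.

If $e$ is a polynomial in elements of $J_+$ and $e^*$ is the reversed polynomial, then $\lambda_+(m,en)=\lambda_+(m,n)e^*$. So $e=0$ implies $e^*=0$, and $*$ is well defined on $E_+$.

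The observation applied to $\Delta(m,n)=\lambda_+(m,n)+\lambda_+(n,m)^*$ gives the formula for $\lambda_+^*$. The fixed space of $*$ is then spanned by the $\langle m,n\rangle_+$. ∎

Take a second copy $\bar M$ of $M$, and set
$$A=\begin{pmatrix}E_+&M\\ \bar M&E_-^{\rm op}\end{pmatrix}.$$
For $e_\pm\in E_\pm$ define
$$\begin{gathered}e_+\cdot m=e_+m,\qquad m\cdot e_-=e_-m,\qquad\bar m\cdot e_+=\overline{e_+^*m},\qquad e_-\cdot\bar m=\overline{e_-^*m},\\ m\cdot\bar n=\lambda_+(m,n),\qquad\bar m\cdot n=-\lambda_-(n,m).\end{gathered}$$
This product is associative. For triples with a diagonal factor, that follows from (3.1) and (3.17). The relation $(m\bar n)p=m(\bar np)$ is (3.16). Finally, Lemma 4 and (3.16) give
$$(\bar np)\bar m=\overline{\lambda_-(n,p)m}=-\overline{\lambda_+(m,p)n}=\bar n(p\bar m).$$
By Lemma 4, the map $\tau(e_\pm)=e_\pm^*$, $\tau(m)=\mathrm i\bar m$, $\tau(\bar m)=\mathrm im$ is an anti-automorphism of $A$. From (3.17) and (3.8),
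$$\begin{gathered}\langle m,n\rangle_+=m\bar n-n\bar m,\qquad\langle m,n\rangle_-=\bar mn-\bar nm,\\ D(m,n)p=[m\bar n+n\bar m+\bar mn+\bar nm,\ p].\end{gathered}\tag{4.1}$$

### 4.2 The appearance of the oscillators

Put $y_\beta=x_\beta+\bar x_\beta$ and $K={\rm diag}(1,-1)$. Then (4.1) gives
$$[y_1,y_2]={\rm diag}(c_+,c_-)=1+\nu K.$$
So the relations (2.1) hold in $A$, and $\tau$ acts on these elements as in (2.2). By (4.1), the commutator with $\frac12\{y_\beta,y_\gamma\}$ acts on $M$ as $L_{\beta\gamma}$, and it commutes with $\tau$. Hence $M$ and $\bar M$ are sums of multiplets with half-integer $j$, and $E_+=M\bar M$ and $E_-=\bar MM$ are sums of multiplets with integer $j$.

The next lemma is a rank one instance of the theory of Harish-Chandra bimodules [19]. We prove it directly.

**Lemma 5.** Let $U$ be an $\mathcal A$-bimodule which is a sum of $sl(2)$ multiplets, with integer $j$ in $\Pi_\pm U\Pi_\pm$ and half-integer $j$ in $\Pi_\pm U\Pi_\mp$. Let $Z(U)$ be the space of elements commuting with $\mathcal A$. Then the multiplication map $\mathcal A\otimes Z(U)\to U$ is bijective.

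*Proof.* We first show that a nonzero $U$ contains a singlet. Suppose that the smallest $j$ is $k/2>0$. Let $H=\frac12\{y_1,y_2\}$, and choose a nonzero $\xi\in\Pi_\varepsilon U\Pi_{\varepsilon'}$ with $[y_2^2,\xi]=0$ and $[H,\xi]=k\xi$. Then $\xi'=\frac12[y_1^2,\xi]$ obeys $[y_2^2,\xi']=-2k\xi$.

The two vectors
$$ky_1\xi-y_2\xi',\qquad k\xi y_1-\xi'y_2$$
commute with $y_2^2$ and have $H$-weight $k-1$. They vanish by minimality of $k$. Multiply the first by $y_2$ on the left and the second by $y_2$ on the right, and subtract. This gives $y_2y_1\xi-\xi y_1y_2=-2\xi$, that is,
$$k+1=\tfrac12\nu(\varepsilon+\varepsilon').$$
For $\varepsilon\ne\varepsilon'$ this is impossible. For $\varepsilon=\varepsilon'$ the number $k$ is even, so it forces $\mu\in\mathbb Z$. Hence $U$ has a singlet.

The cokernel and the kernel of the multiplication map satisfy the same hypotheses as $U$. It suffices to show that they have no singlets.

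Let $\xi\in\Pi_\pm U\Pi_\pm$ be a singlet and put $\tilde\xi=(y_1\xi y_2-y_2\xi y_1)/c_\mp$. Since $\xi$ commutes with all $y_\beta y_\gamma$, we have $y_\beta\tilde\xi=\xi y_\beta$ and $\tilde\xi y_\beta=y_\beta\xi$. So $\xi+\tilde\xi\in Z(U)$, and $\xi=\Pi_\pm(\xi+\tilde\xi)$ lies in the image.

The singlets of the kernel are sums of terms $\Pi_\pm\otimes b$ with $\Pi_\pm b=0$. For such $b$,
$$c_\mp\Pi_\mp b=y_1\Pi_\pm by_2-y_2\Pi_\pm by_1=0,$$
so $b=0$. ∎

**Proof of part (a).** Lemma 5 gives $A=\mathcal A\otimes B$, where $B$ is the centralizer of the oscillators. Since $B$ commutes with $K$, the map $\tau$ restricts to an involution $*$ of $B$.

Let $uv^t$ be the matrix $w\mapsto(v,w)u$, so that $2uv^t=u\odot v-(u,v)1$. The map
$$u\otimes u'\otimes m\ \longmapsto\ \mathrm i\,(m\otimes uu'^{\,t}-\bar m\otimes u'u^t)\tag{4.2}$$
is a bijection from $\mathfrak L_1$ to $\mathfrak u_1$ which fixes the supercharges. The anticommutator of two images is
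$$(u',v')\,(m\bar n\otimes uv^t-n\bar m\otimes vu^t)+(u,v)\,(\bar mn\otimes u'v'^{\,t}-\bar nm\otimes v'u'^{\,t}).$$
By (4.1), it acts on $\mathfrak u_1$ exactly as the anticommutator in (3.2) acts on $\mathfrak L_1$. In both $\mathfrak L$ and $\mathfrak h(B)$, the even part is spanned by anticommutators and acts faithfully on the odd part. Therefore $\mathfrak L\cong\mathfrak h(B)$.

Let $B'\ne0$ be a $*$-stable ideal of $B$, and pick a nonzero $b=\pm b^*$ in it. Then $I=J_+\cap(\mathcal A\otimes B')$ contains $\Pi_+b$ or $\Pi_+y_1^2b$. By Lemma 1 it contains $\Pi_+$, so $B'=B$. ∎

Part (b) is proved in Appendix B.

### 4.3 The three series and the uniqueness of $shs_2[\mu]$

**Proof of part (c).** The representation $(\frac12;\mathbf2,\mathbf2)$ occurs $\dim B$ times, so $B$ is finite dimensional. By Wedderburn's theorem and the classification of involutions of matrix algebras, $(B,*)$ is one of the three types in the table.

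The ideal $\mathfrak u'\subset\mathfrak u$ contains $\mathfrak g$. It therefore contains all nontrivial representations of $sl(2)\oplus su(2)_+\oplus su(2)_-$ in $\mathfrak u$. The invariants are $\Pi_\pm B_-$, and among them $\mathfrak u'$ contains:

- $D(bx_1,x_2)=(K+\nu)b$ for $b\in B_-$;
- $\Pi_\pm[B_-,B_-]$, by commuting these with $\Pi_\pm B_-$;
- $\Pi_\pm[B_+,B_+]$, which lies in $[J_\pm,J_\pm]$.

Let $\mathfrak z$ be the space of elements of $B_-$ which are central in $B$. In each case $B_-=([B_+,B_+]+[B_-,B_-])\oplus\mathfrak z$, so $\mathfrak u=\mathfrak u'+\mathfrak z$. The centralizer of $\mathfrak g$ in $\mathfrak u$ is $B_-$, and that of $\mathfrak u_1$ is $\mathfrak z$. Hence $\mathfrak h(B)=\mathfrak u/\mathfrak z$, and the table follows from (2.3).

In the first series, projection on the first summand of $B$ identifies $\mathfrak u$ with $\mathcal A\otimes{\rm Mat}_{2N}$. ∎

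**Proof of the Corollary.** We have $[\mathfrak g,\mathfrak L\}=\mathfrak L$. Indeed the only bosonic invariant is $\Phi_0^{(1)}=K+\nu$, and it occurs in $\{G,\Phi^{(1)}_{1/2}\}$ by the first item above.

Let $\mathfrak i$ be maximal among the ideals with $\mathfrak i\cap\mathfrak g=0$. Any larger ideal contains the simple algebra $\mathfrak g$, and so equals $\mathfrak L$. Thus $\mathfrak L/\mathfrak i$ is a simple ${\cal N}=4$ higher spin algebra.

If $\Phi_0^{(1)}$ were in $\mathfrak i$, then $\Phi^{(1)}_{1/2}\propto[G,\Phi_0^{(1)}]$ would be too, and $w\neq0$ would give $G\in\mathfrak i$. So $\mathfrak L/\mathfrak i$ has a bosonic invariant, which excludes $\mathfrak g$ and $\mathfrak h(\mathbb C)$.

Counting $(\frac12;\mathbf2,\mathbf2)$ gives $\dim B\le2$. Hence $B=\mathbb C\oplus\mathbb C$ and $\mathfrak L/\mathfrak i\cong shs_2[\mu]$. This has the same finite multiplicities as $\mathfrak L$, so $\mathfrak i=0$. ∎

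### 4.4 Mode dependent structure constants

The theorem reduces all (anti)commutators to the product of $\mathcal A$. That product is known [4–7]. For completeness we give it as one sum of Racah type, in the spirit of [5], valid for all spins and both statistics.

Let $W_{k,l}$ be the symmetrized form of $y_1^ky_2^l$. Put $n=k+l$, $n'=k'+l'$ and $r=n+n'-2p$. Then
$$W_{k,l}W_{k',l'}=\sum_{p=0}^{\min(n,n')}N_p\ W_{k+k'-p,\,l+l'-p}\ C_p^{n,n'}(\nu K).\tag{4.3}$$
With $[k]_t$ the falling factorial, the mode function of [1,4] is
$$N_p=\sum_t(-1)^t\binom pt[k]_{p-t}[l]_t[k']_t[l']_{p-t},$$
and
$$C_p^{n,n'}(\nu)=\frac{(n-p)!\,(r+1)!}{2^p\,n!\,n'!}\sum_{i=0}^p\frac{(-1)^{p-i}(n'-p+i)!}{i!\,(p-i)!\,(r+i+1)!}\,\Lambda(n',p-i)\,\Lambda(r+2i,i).\tag{4.4}$$
Here $\Lambda(k,i)=\prod_{t=0}^{2i-1}\chi(k-t)$, where $\chi(k)=k$ for even $k$ and $\chi(k)=k+\nu$ for odd $k$. The derivation is in Appendix C. For example,
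$$48\,C_3^{4,4}=\tfrac1{15}(3+\nu)(5-\nu),\qquad 8\,C_2^{3,3}=\tfrac1{45}(3+\nu)(15-\nu).$$
These agree with the entries $a_4^{3,3},b_4^{3,3}$ and $a_3^{5/2,5/2},b_3^{5/2,5/2}$ of [1].

For $g,g'\in B\otimes{\rm Mat}_2$, the (anti)commutators of every algebra in the theorem follow from
$$\begin{aligned}[W_{k,l}K^ag,\ W_{k',l'}K^{a'}g'\}=\sum_p&N_p\,W_{k+k'-p,\,l+l'-p}\,K^{a+a'}\\&\times\Big((-1)^{an'}C_p^{n,n'}(\nu K)\,gg'-(-1)^{nn'+p+a'n}C_p^{n',n}(\nu K)\,g'g\Big).\end{aligned}$$

## 5 Conclusions and outlook

For $\mu\notin\mathbb Z$, a single generator beyond $D(2,1|\alpha)$ in a simple ${\cal N}=4$ higher spin algebra forces an infinite tower of multiplets, an associative product and the deformed oscillator relations. The only remaining freedom is the Chan–Paton algebra.

The condition on $\mu$ is sharp. For $\mu=-n$ with $n\ge1$, the module $\mathbb C[z]$ of Appendix C has an irreducible quotient of dimension $(n+1|n)$. This embeds $\mathfrak g$ in the simple algebra $sl(2n+2|2n)$, which satisfies our definition and is not on the list. The values $\mu=n+1$ follow by $K\to-K$. At $\mu=0,1$ the algebra $\mathfrak g$ is not simple.

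Ahn and Kim [1] asked for the higher spin algebra of the orthogonal coset. If it is simple, satisfies our definition, and has finite multiplicities and a single copy of $\mathfrak g$, it must be one of the three algebras with $N=1$. The extra $su(2)$ in the denominator of that coset [11] suggests the third one, but we have not proved this identification. An all-spin uniqueness theorem for the nonlinear ${\cal N}=4$ ${\cal W}_\infty$ algebra at finite central charge is also not addressed here.

## Appendix A. The Jacobi identities in components

For $t\in sl(V)$ we have $(u,tv)=-(tu,v)$ and
$$\begin{gathered}[t,u\odot v]=tu\odot v+u\odot tv,\qquad\{t,u\odot v\}=-2(tu,v)1,\\ tu\odot v-u\odot tv=-2(u,v)t.\end{gathered}$$
Act on (3.2) with $t\otimes1\otimes a$, where $a\in J_+$. On the right hand side use
$$[t\otimes a,\,t'\otimes b]=\tfrac12[t,t']\otimes\{a,b\}+\tfrac12\{t,t'\}\otimes[a,b].$$
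The $(\mathbf1,\mathbf3)$ component gives (3.3), and the $(\mathbf1,\mathbf1)$ component gives (3.5). In the $(\mathbf3,\mathbf1)$ component, the coefficients of $[t,u\odot v]$ and $(u,v)t$ give
$$\langle am,n\rangle_++\langle m,an\rangle_+=\{a,\langle m,n\rangle_+\},\qquad\langle am,n\rangle_+-\langle m,an\rangle_+=[a,D(m,n)].$$
Their sum is (3.4).

For three fermions take $(u,v)=(u',v')=1$ and
$$Q_1=u\otimes v'\otimes m_1,\qquad Q_2=u\otimes u'\otimes m_2,\qquad Q_3=v\otimes u'\otimes m_3.$$
Then
$$\begin{aligned}2[\{Q_1,Q_2\},Q_3]&=u\otimes u'\otimes(-2F_3^+),\\ 2[\{Q_2,Q_3\},Q_1]&=u\otimes u'\otimes2F_1^-,\\ 2[\{Q_3,Q_1\},Q_2]&=u\otimes u'\otimes\big(D(m_3,m_1)m_2-F_2^++F_2^-\big).\end{aligned}$$
The vanishing of the sum is (3.6).

## Appendix B. The simplicity of $\mathfrak h(B)$

We prove part (b). By Lemma 5, $\mathcal A$ is simple, and the ideals of $A=\mathcal A\otimes B$ are the spaces $\mathcal A\otimes B'$ with $B'$ an ideal of $B$. For $\mathfrak h(B)$, the parametrization (4.2) has $M=\Pi_+A\Pi_-$, and $J_\pm$ is the $\tau$-fixed part of $A_\pm=\Pi_\pm A\Pi_\pm$.

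We first show that the subalgebra $E_+$ generated by $J_+$ is all of $A_+$, by an argument of Herstein [20]. For $a,b\in J_+$ and $e,e'\in A_+$,
$$[a,e]=(ae+\tau(e)a)-(e+\tau(e))a\in E_+.$$
Hence $[E_+,A_+]\subset E_+$. It follows that
$$[a,b]e=[a,be]-b[a,e]\in E_+,\qquad e'[a,b]e=[a,b]ee'+[e',[a,b]e]\in E_+.$$
Take $a=\Pi_+y_1^4$ and $b=\Pi_+y_2^4$. Then $[a,b]\ne0$, and the simplicity of $\mathcal A$ gives $E_+=A_+$. Likewise $J_-$ generates $A_-$.

A nonzero ideal of $\mathfrak h(B)$ has a nonzero odd part $V\otimes V\otimes M'$. The space $M'$ is stable under $A_+$ and $A_-$, so $M'=\Pi_+\mathcal A\Pi_-\otimes B'$ for an ideal $B'\ne0$. The inclusion $\langle M',M\rangle_+M\subset M'$ and (4.1) give $M\bar M'M\subset M'$. Thus $B'$ is $*$-stable, so $B'=B$ and the ideal is all of $\mathfrak h(B)$.

Finally, $B$ is recovered as the algebra of singlets in $E_+$, and $*$ as the restriction of the anti-automorphism fixing $J_+$. ∎

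## Appendix C. The product of the oscillators

Each multiplet occurs at most once in the product of two multiplets. So $sl(2)$ covariance gives the form (4.3), where $N_p$ comes from the operator $(\partial_1\otimes\partial_2-\partial_2\otimes\partial_1)^p$. To isolate one coefficient, consider
$$\Omega=\sum_t(-1)^t\binom ptW_{t,n-t}\,W_{p-t,n'-p+t}.$$
In commuting variables $y,y'$, the corresponding tensor is the highest weight vector $y_2^{n-p}y_2'^{\,n'-p}\delta^p$, with $\delta=y_2y_1'-y_1y_2'$. Each application of the operator replaces $\delta^k$ by $-k(k+r+1)\delta^{k-1}$. Hence
$$\Omega=(-1)^p\,\frac{p!\,(r+p+1)!}{(r+1)!}\ y_2^r\,C_p^{n,n'}.\tag{C.1}$$

Let $\mathcal A$ act on $\mathbb C[z]$ by
$$y_2z^k=z^{k+1},\qquad y_1z^k=\chi(k)z^{k-1},\qquad Kz^k=(-1)^kz^k.$$
With $f=\frac12y_1^2$ we have $W_{t,n-t}=\frac{(n-t)!}{n!}({\rm ad}f)^ty_2^n$ and $f\cdot1=0$. Expanding the commutators gives
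$$n!\,n'!\ \Omega\cdot1=\sum_i(-1)^i\Big[\sum_t\binom pt\binom ti(n-t)!\,(n'-p+t)!\Big]f^iz^nf^{p-i}z^{n'}.$$
By the Chu–Vandermonde identity the bracket equals
$$\binom pi\frac{(n-p)!\,(n'-p+i)!\,(r+p+1)!}{(r+i+1)!}.$$
Using $f^iz^k=2^{-i}\Lambda(k,i)z^{k-2i}$ and comparing with (C.1), we obtain (4.4) at $K=1$. The value at $K=-1$ follows because (2.1) is invariant under $(K,\nu)\to(-K,-\nu)$.
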